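# The Burq–Lebeau probabilistic Sobolev embedding by Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq and Lebeau proved a Gaussian tail bound for the supremum of a random combination of Laplace eigenfunctions on a closed manifold. We prove it by running the heat flow backwards and applying Jensen's inequality twice. The proof uses no net, gradient estimate, concentration theorem or microlocal analysis. It keeps the sharp constant in the exponent and lowers the prefactor from $h^{-d(1+d/2)}$ to $h^{-d}$. We also prove the version for short spectral windows without Hörmander's Weyl law.

## 1. Introduction

Let $M$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $d$ and volume $V$. Let $(\varphi_k)$ be a real orthonormal basis of $L^2(M)$ with $-\Delta\varphi_k=\omega_k^2\varphi_k$ and $\omega_k\ge0$. A *window* is an interval $I=(\alpha,\lambda]$ with $0\le\alpha<\lambda$. Put
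$$K_I(x)=\sum_{\omega_k\in I}\varphi_k(x)^2,\qquad N=N_I=\int_M K_I=\#\{k:\omega_k\in I\}.$$
When $N\ge1$, define
$$\sigma_I=\frac{\max K_I}{N}\ \ge\ \frac1V,\qquad u_I=\sum_{\omega_k\in I}z_k\varphi_k ,$$
where $z$ is uniformly distributed on the unit sphere of $\mathbb C^N$ or of $\mathbb R^N$. Set $\beta=1$ in the complex case and $\beta=\frac12$ in the real case.

### The known theorem and its proofs

The main theorem of Burq and Lebeau [BL, Théorème 1] concerns the windows $I=(a/h,b/h]$, with $0<a<b$ fixed. It says that for every $c_2<V$,
$$\mathbb P(\|u_I\|_\infty>\Lambda)\le C h^{-c_1}e^{-c_2\Lambda^2}\qquad(0<h\le1,\ \Lambda\ge1),\tag{1}$$
with $c_1=d(1+d/2)$. Their Théorème 2 extends this to windows $(a_h/h,b_h/h]$ with $b_h$ bounded and with length at least a large constant. There (1) holds for some $c_2>0$, and for every $c_2<V$ if the length tends to infinity.

Their proof follows the tradition of Salem–Zygmund [SZ] and Shiffman–Zelditch [ShZ]. It combines Hörmander's pointwise Weyl law with sharp remainder [H], the exact law of a coordinate on the sphere, a gradient estimate, and a union bound over a net of mesh $h^{1+d/2}$. Robert and Thomann [RT] use the same scheme, with the same $c_1$, for confining potentials.

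Other arguments give the order $\sqrt{\log(1/h)}$ of the supremum in related settings:

- Dudley's entropy bound (Canzani–Hanin [CH]);
- the Dudley–Fernique theorem with semiclassical calculus (Imekraz [I]);
- Marcinkiewicz–Zygmund inequalities on nets (Ling–Wang [LW]);
- the inequality $\|u\|_\infty\le Ch^{-d/q}\|u\|_q$ with $q\approx\log(1/h)$, as in [BL, Théorème 5], where the factor $C$ costs the sharp range of $c_2$.

### Results

**Theorem 1.** Fix $0<a<b$ and $0<c<V$. There is $C$ such that, for $0<h\le1$ and $I=(a/h,b/h]$ with $N_I\ge1$,
$$\mathbb E\exp\big(\beta c\|u_I\|_\infty^2\big)\le Ch^{-d}.$$

**Theorem 2.** Fix $0<c<V$. There are $C$ and $D$ such that every window $I=(\alpha,\lambda]$ of length at least $D$ satisfies
$$\mathbb E\exp\big(\beta c\|u_I\|_\infty^2\big)\le C\lambda^{d}.$$

By Markov's inequality, these give both theorems of [BL], with $c_2=\beta c$ and with the smaller exponent $c_1=d$.

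The factor $\beta$ corrects the statement for real coefficients. The arXiv version of [BL] proves the complex case and asserts the same range $c_2<V$ in the real case. Section 5 shows that the range valid on every manifold is exactly $c_2<\beta V$.

### What is new

The main simplification is Proposition 3. We write $u_I=e^{t\Delta}v$, so that every value of $u_I$ is an average of values of $v$. A single convexity inequality then replaces the gradient estimate, the net and the union bound. Integrating an exponential over space goes back to [SZ] (see [Kah, Ch. 6]), where Bernstein's inequality is needed to return to the supremum. Here positivity of the heat kernel does that job.

The only spectral information needed is $\sigma_I\to1/V$. For Theorem 1 this follows from the same heat kernel by Karamata's classical argument [Kar], which we include. For Theorem 2 we give a direct resolvent proof in place of Hörmander's theorem.

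Section 2 is the whole proof of Theorem 1. Section 3 reproves the textbook heat kernel estimate used there. Sections 4 and 5 treat Theorem 2 and sharpness. We do not revisit the applications in [BL] to eigenbases and wave equations.

## 2. Proof of Theorem 1

We use two standard properties [Ch, Ch. VI] of the heat kernel $p_t(x,y)=\sum_k e^{-t\omega_k^2}\varphi_k(x)\varphi_k(y)$.

- **(H1)** $p_t\ge0$ and $\int_M p_t(x,y)\,dy=1$.
- **(H2)** $p_t\le C_0t^{-d/2}$ for $0<t\le1$, and $(4\pi t)^{d/2}p_t(x,x)\to1$ uniformly in $x$ as $t\to0$.

**Proposition 3.** Let $I=(\alpha,\lambda]$ with $\lambda\ge1$ and $N\ge1$. Suppose that $0<\delta\le1$ and $0<c\,\sigma_I\le e^{-3\delta}$. Then
$$\mathbb E\exp\big(\beta c\|u_I\|_\infty^2\big)\le C_0V\,\delta^{-d/2}(1-e^{-\delta})^{-\beta}\,\lambda^d .$$

*Proof.* Put $t=\delta/\lambda^2$ and $v=\sum_{\omega_k\in I}z_ke^{t\omega_k^2}\varphi_k$. Then $u_I(x)=\int p_t(x,y)v(y)\,dy$. By (H1), Jensen's inequality and (H2),
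$$e^{\beta c\|u_I\|_\infty^2}\le\sup_x\int_M p_t(x,y)\,e^{\beta c|v(y)|^2}dy\le C_0t^{-d/2}\int_M e^{\beta c|v(y)|^2}dy.\tag{2}$$

Fix $y$. By rotation invariance, $v(y)$ has the law of $Rz_1$, where
$$R^2=\sum_{\omega_k\in I}e^{2t\omega_k^2}\varphi_k(y)^2\le e^{2\delta}\sigma_IN .$$
Thus $cR^2\le sN$ with $s=e^{-\delta}<1$.

Realize $z$ as $G/|G|$, where $G$ is a standard real or complex Gaussian vector with $\mathbb E|G_k|^2=1$. Since $|G|$ is independent of $z$, we have $\mathbb E(|G_1|^2\mid z)=N|z_1|^2$. A second use of Jensen's inequality gives
$$\mathbb E\,e^{\beta c|v(y)|^2}\le\mathbb E\,e^{\beta sN|z_1|^2}\le\mathbb E\,e^{\beta s|G_1|^2}=(1-s)^{-\beta}.$$
Now take expectations in (2). ∎

**Lemma 4.** For $I=(a/h,b/h]$, the function $h^dK_I$ converges uniformly to a positive constant as $h\to0$. Hence $N\asymp h^{-d}$ and $\sigma_I\to1/V$.

*Proof (Karamata).* Put $q_k=e^{-h^2\omega_k^2}$. For bounded Borel $f$ on $[0,1]$, define
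$$S_hf(x)=h^d\sum_kq_kf(q_k)\varphi_k(x)^2,\qquad Sf=(2\pi)^{-d}\int_{\mathbb R^d}e^{-|\xi|^2}f(e^{-|\xi|^2})\,d\xi .$$
For $f(q)=q^m$, (H2) gives
$$S_hf(x)=h^dp_{(m+1)h^2}(x,x)\to(4\pi(m+1))^{-d/2}=Sf$$
uniformly in $x$. So $S_hf\to Sf$ uniformly for every polynomial $f$.

Now take $f(q)=1/q$ on $[e^{-b^2},e^{-a^2})$ and $f=0$ elsewhere. This function is continuous except for two jumps, and $S$ is integration against a finite measure without atoms. By Weierstrass's theorem there are polynomials $f_-\le f\le f_+$ with $S(f_+-f_-)$ arbitrarily small. Since $S_h$ preserves order, $h^dK_I=S_hf\to Sf>0$ uniformly. Integrating gives $h^dN\to V\,Sf$. ∎

*Proof of Theorem 1.* Choose $\delta\in(0,1]$ with $c/V<e^{-3\delta}$. By Lemma 4, Proposition 3 applies with $\lambda=b/h$ for all $h$ below some $h_0$. For $h\ge h_0$, Cauchy–Schwarz bounds $\|u_I\|_\infty^2$ by the constant $\max K_{(0,b/h_0]}$. ∎

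**The embedding.** Let $u_n$ correspond to $h=2^{-n}$, $n\ge1$. Theorem 1 and Jensen's inequality give $\mathbb E\|u_n\|_\infty\le C\sqrt n$. Hence $\sum\gamma_nu_n$ almost surely converges uniformly whenever $\sum\sqrt n\,|\gamma_n|<\infty$. This is the probabilistic embedding into $C^0(M)$ of [BL, Corollaire 1.1].

## 3. The heat kernel estimate

To make clear that (H2) hides no difficulty, we derive it from (H1). The estimate is the first term of the Minakshisundaram–Pleijel expansion [MP].

Fix $x\in M$ and let $r=\operatorname{dist}(x,\cdot)$. Choose a smooth function $\chi(r)$ with values in $[0,1]$, equal to $1$ near $0$ and vanishing for $r\ge r_0$, where $r_0$ is less than the injectivity radius. In normal coordinates at $x$, the volume density $\Theta$ satisfies $\Theta=1+O(r^2)$ and $\partial_r\Theta=O(r)$. For a radial function $f$,
$$\Delta f=\Delta_0f+(\partial_r\log\Theta)\,\partial_rf\qquad(r\le r_0),\tag{3}$$
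where $\Delta_0$ is the Euclidean Laplacian. All constants are uniform in $x$, by compactness. Let $g_t=(4\pi t)^{-d/2}e^{-r^2/4t}$.

**Lemma 5.** For $0<t\le1$,
$$|p_t(x,\cdot)-\chi g_t|\le C(t+r^2)\chi g_t+Ct .$$
In particular, (H2) holds.

*Proof.* Put $F_\pm=e^{\pm(B_1t+B_2r^2)}g_t$. On $r\le r_0$, direct differentiation gives
$$\frac{(\partial_t-\Delta)F_\pm}{F_\pm}=\pm B_1\mp B_2\Delta(r^2)-4B_2^2r^2+\frac{\Delta(r^2)-2d\pm8B_2r^2}{4t}.$$
By (3), $\Delta(r^2)=2d+O(r^2)$. So the right side has sign $\pm$ if first $B_2$ and then $B_1$ is chosen large.

The derivatives of $\chi$ are supported away from $r=0$, where $F_\pm$ and $\nabla F_\pm$ are bounded. Hence $\pm(\partial_t-\Delta)(\chi F_\pm)\ge-C$. Also $\chi F_\pm\to\delta_x$ as measures when $t\to0$. Duhamel's formula and (H1) therefore give
$$\chi F_--Ct\le p_t(x,\cdot)\le\chi F_++Ct .$$
Finally, $|F_\pm-g_t|\le C(t+r^2)g_t$ on $r\le r_0$. ∎

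## 4. Short windows

Theorem 2 follows from Proposition 3, with $c/V<e^{-3\delta}$ as before, and the next lemma.

**Lemma 6.** As the length $|I|$ tends to infinity, $N_I\to\infty$ and $\sigma_I\to1/V$, uniformly in the position of $I$.

Deriving spectral asymptotics from resolvents is an old idea, due to Carleman, Avakumović and Agmon–Kannai; see [AK, FS]. Here we need only a small relative error, so it suffices to copy the Euclidean resolvent onto $M$ with no correction terms.

*Proof.* All norms are $L^2$ norms. Implied constants depend only on $M$ and $\chi$.

**Step 1: comparing resolvents.** Fix $x$. For a radial Schwartz function $f$ on $\mathbb R^d$, let $Jf=\chi(r)f(r)$, a function on $M$. By (3) and the bound $|\chi\Theta^{1/2}-1|\le Cr$,
$$\|(\Delta J-J\Delta_0)f\|\le C(\|f\|+\|\nabla f\|),\qquad\big|\|Jf\|-\|f\|\big|\le C\|rf\|.\tag{4}$$

Let $0<h\le\eta\le1$ and $\zeta=\tau+i\eta$ with $1\le\tau\le2$. Put
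$$A=-h^2\Delta,\quad A_0=-h^2\Delta_0,\quad p=p_{h^2}(x,\cdot),\quad g=g_{h^2},\quad w=(A_0-\zeta)^{-1}g .$$
Lemma 5 gives $\|p-Jg\|\le Ch^2\|g\|$. The function $w$ is radial and Schwartz, with $\widehat w(\xi)=e^{-h^2|\xi|^2}/(h^2|\xi|^2-\zeta)$. Plancherel's theorem gives three bounds:

- $\|g\|\le C\|w\|$, since $|\widehat w|\ge|\widehat g|/3$ on the ball $|h\xi|\le1$, which carries a fixed fraction of $\|\widehat g\|^2$;
- $\|h\nabla w\|^2=\langle g+\zeta w,w\rangle\le C\|w\|^2$;
- $\|rw\|\le C(h/\eta)\|w\|$, since $|\nabla_\xi\widehat w|\le4(h/\eta)|h\xi|\,|\widehat w|$.

With (4), the first two bounds give
$$\|(A-\zeta)Jw-p\|\le\|(AJ-JA_0)w\|+\|Jg-p\|\le Ch\|w\|.$$
Apply $(A-\zeta)^{-1}$, whose norm is at most $1/\eta$. Then use the third bound and (4) to replace $\|Jw\|$ by $\|w\|$. We obtain
$$\|(A-\zeta)^{-1}p\|^2=\big(1+O(h/\eta)\big)\|w\|^2.\tag{5}$$

**Step 2: comparing spectral measures.** With $s_k=h^2\omega_k^2$, let
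$$\mu=h^d\sum_ke^{-2s_k}\varphi_k(x)^2\,\delta_{s_k}.$$
Let $\mu_0$ be the image of $(2\pi)^{-d}e^{-2|\xi|^2}d\xi$ under $\xi\mapsto|\xi|^2$. It is a fixed finite measure with a continuous positive density on $(0,\infty)$. Let $P_\eta(s)=\eta/\big(\pi(s^2+\eta^2)\big)$ be the Poisson kernel. Then $P_\eta*\mu_0=O(1)$ on $[1,2]$. Multiplying (5) by $h^d\eta/\pi$ gives
$$P_\eta*\mu=P_\eta*\mu_0+O(h/\eta)=O(1)\quad\text{on }[1,2],\qquad h\le\eta\le1.\tag{6}$$

Let $Q=(1,1+\ell]$ with $h\le\ell\le1$. Choose
$$\varepsilon=(h/\ell)^{1/3},\qquad\eta=\varepsilon^2\ell,\qquad\kappa=\varepsilon\ell .$$
Then $h\le\eta\le\kappa\le1$, $h/\eta=\varepsilon$ and $\ell\eta=\kappa^2$.

Let $\rho$ be the distance from $s$ to the nearer endpoint of $Q$. Outside $Q$ we have $P_\eta*1_Q\le\ell\eta/\rho^2$. Inside $Q$ we have $1-P_\eta*1_Q\le2\eta/\rho\le\ell\eta/\rho^2$. Therefore
$$|1_Q-P_\eta*1_Q|(s)\le\min(1,\kappa^2/\rho^2)\le2\pi\kappa\big(P_\kappa(s-1)+P_\kappa(s-1-\ell)\big).$$
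By (6) at height $\kappa$, the right side has integral $O(\kappa)$ against both $\mu$ and $\mu_0$. By (6) at height $\eta$,
$$\mu(Q)-\mu_0(Q)=\int_QP_\eta*(\mu-\mu_0)\,ds+O(\kappa)=O(\varepsilon\ell).$$
Since $\mu_0(Q)\asymp\ell$, this says that $\mu(Q)=(1+O(\varepsilon))\mu_0(Q)$.

**Step 3: windows.** Let $I=(\alpha,\alpha+L]$ with $1\le L\le\alpha/3$. Take $h=1/\alpha$ and $1+\ell=(1+hL)^2$, so that $2hL\le\ell\le3hL$. Then $\omega_k\in I$ exactly when $s_k\in Q$, and in that case $e^{2s_k}=e^2(1+O(\ell))$. Hence
$$K_I(x)=\big(1+O(L^{-1/3}+L/\alpha)\big)\,e^2h^{-d}\mu_0(Q).$$
The main term is positive and independent of $x$. Given $\theta>0$, we can therefore fix $L_0$ and then $\alpha_0$ so that
$$N_I\ge1\quad\text{and}\quad K_I\le(1+\theta)N_I/V\qquad\text{whenever }\alpha\ge\alpha_0,\ L_0\le L\le2L_0 .$$

Finally, let $I$ be any window with $|I|\ge\alpha_0+L_0$. Cut $I\setminus[0,\alpha_0]$ into windows of this kind and add the inequalities. This gives
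$$N_I\ge\frac{|I|-\alpha_0}{2L_0},\qquad K_I\le\max K_{(0,\alpha_0]}+(1+\theta)\frac{N_I}V .$$
Thus $N_I\to\infty$ and $\limsup\sigma_I\le(1+\theta)/V$. Since $\theta$ is arbitrary and $\sigma_I\ge1/V$, the lemma follows. ∎

## 5. Sharpness

This section is not needed for the proofs above. Throughout, $I=(a/h,b/h]$ and $h\to0$.

**Proposition 7.** Suppose that (1) holds for some $C,c_1,c_2>0$. Then:

1. $c_2\le\beta V$.
2. If $d\ge5$ and the scalar curvature is not constant, then $c_2<\beta V$.
3. $c_1\ge d\,c_2/(\beta V)$.

So the range $c_2<\beta V$ cannot be enlarged in general, and $d$ is the least exponent $c_1$ valid throughout that range.

*Proof.* (1) Put $n=\beta(N-1)$, which is at least $1$ for small $h$. The variable $|z_1|^2$ has the beta density
$$\frac{s^{\beta-1}(1-s)^{n-1}}{B(\beta,n)}\ge\tfrac12(1-s)^{n-1}.$$
Take $\varepsilon=h^{d/2}$ and $\Lambda^2=\varepsilon K_I(x)$. By Lemma 4, $\Lambda\ge1$ for small $h$. Then
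$$\frac{(1-\varepsilon)^n}{2n}\le\mathbb P(|u_I(x)|>\Lambda)\le Ch^{-c_1}e^{-c_2\varepsilon K_I(x)}.$$
Take logarithms, and use $-\log(1-\varepsilon)\le\varepsilon+\varepsilon^2$ and $N\asymp h^{-d}$. Uniformly in $x$,
$$c_2K_I(x)\le\beta N+O\big(h^{-d/2}\log(1/h)\big).\tag{7}$$
Integrating over $M$, dividing by $N$ and letting $h\to0$ gives $c_2\le\beta V$.

(2) Suppose that $c_2=\beta V$. Summing (7) over consecutive windows of ratio $b/a$ gives
$$\sum_{\omega_k\le\lambda}\big(\varphi_k(x)^2-1/V\big)\le C(1+\lambda)^{d/2+1/4}.$$
Integrating against $2t\lambda e^{-t\lambda^2}d\lambda$, we get, for $t\le1$,
$$p_t(x,x)-\frac1V\int_Mp_t(y,y)\,dy\le Ct^{-d/4-1/8}.$$
We use the classical uniform expansion $p_t(x,x)=(4\pi t)^{-d/2}\big(1+\tfrac t6\operatorname{Scal}(x)+O(t^2)\big)$ [MS]. At a maximum of the scalar curvature, it makes the left side asymptotic to a positive multiple of $t^{1-d/2}$. For $d\ge5$ this is a contradiction.

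(3) Put $K(x,y)=\sum_{\omega_k\in I}\varphi_k(x)\varphi_k(y)$ and $m=N/V$, and fix $0<\varepsilon<\frac12$. By Lemma 4, $(1-\varepsilon)m\le K(x,x)\le2m$ for small $h$. Since $\int K(x,y)^2dy=K(x,x)$, the set $\{y:K(x,y)>\varepsilon m\}$ has volume at most $2V/(\varepsilon^2N)$. We can therefore choose, one at a time, at least $\varepsilon^2N/2$ points $x_i$ with $K(x_i,x_j)\le\varepsilon m$ for $i\ne j$.

With $z=G/|G|$ as before, set $X_i=\operatorname{Re}\sum_{\omega_k\in I}G_k\varphi_k(x_i)$. Then $\mathbb E(X_i-X_j)^2\ge(1-2\varepsilon)m/\beta$ for $i\ne j$.

The Sudakov–Fernique inequality [AT, §2.2] says that $\mathbb E\max X_i\ge\mathbb E\max Y_i$ for centred Gaussian vectors with $\mathbb E(X_i-X_j)^2\ge\mathbb E(Y_i-Y_j)^2$ for all $i,j$. Take the $Y_i$ independent, with variance $(1-2\varepsilon)m/(2\beta)$. The maximum of $j$ independent standard Gaussians has mean asymptotic to $\sqrt{2\log j}$. Since $\max X_i\le|G|\,\|u_I\|_\infty$ and $\mathbb E|G|\le\sqrt N$, we get
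$$\sqrt N\,\mathbb E\|u_I\|_\infty\ge\mathbb E\max X_i\ge(1-o(1))\sqrt{(1-2\varepsilon)\,m\log N/\beta}.$$
As $\varepsilon$ is arbitrary,
$$\mathbb E\|u_I\|_\infty\ge(1-o(1))\sqrt{\frac{d\log(1/h)}{\beta V}}.\tag{8}$$
On the other hand, integrating the assumed tail bound gives $\mathbb E\|u_I\|_\infty\le\sqrt{(c_1/c_2)\log(1/h)}+O(1)$. Comparing the two bounds proves the claim. ∎

Theorem 1 and (8) together also determine the mean:
$$\mathbb E\|u_I\|_\infty\sim\sqrt{\frac{d\log(1/h)}{\beta V}}\qquad(h\to0).$$
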